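\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage{amssymb,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\TM}{{\mathbb T}}
\newcommand{\TT}{\widetilde{\mathbb T}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\dbarb}{\bar{\partial}_{b}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\title[The CR Cartan connection and the Einstein operator]{The CR Cartan connection\\
and the conformal Einstein operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

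\begin{abstract}
We give a short proof of Herzlich's description of the CR Cartan connection by jets of
Fefferman metrics with maximally constant Ricci curvature and constant scalar curvature.
These nonlinear conditions amount to the real and imaginary parts of one linear equation.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem by which Herzlich \cite[Theorem 5.2]{herzlich}
constructs the Cartan connection of a strictly pseudoconvex CR manifold.

In that construction the Cartan bundle $\TM$ consists of the CR-holomorphic $1$-jets of a line
bundle $L$. A nowhere vanishing section of $L$ determines a contact form, and so a Fefferman
metric. The theorem says that curvature conditions on this metric select one $2$-jet above each
$1$-jet with non-zero value, and that the selection is the restriction of a \emph{linear} map on
$\TM$. The proof in \cite{herzlich} inserts the jet into the transformation laws of the
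pseudohermitian tensors $\cP$, $\cA$, $\cT$ and $S$ under a change of contact form, and checks
that the nonlinear terms cancel. One could instead start from the tractor connection of Gover and
Graham \cite{gover-graham}. But its invariance rests either on the same laws, or on its
identification with the normal Cartan connection by \v{C}ap and Gover \cite{cap-gover}.

Our proof uses neither these laws nor a previously constructed Cartan or tractor connection.
A section of $L$ is a complex function $u$ on the Fefferman space, of dimension $2n+2$, and we apply
to it the linear, conformally invariant operator
$$ u\longmapsto \nabla du+\tfrac{1}{2n}\,u\Ric \pmod g .$$
In the Fefferman metric determined by the section itself, $u=e^{it}$, and the result is $u$ times
$$ \left(\tfrac1{2n}\Ric-\,dt^2\right)+i\,\nabla dt .$$
For a holomorphic $2$-jet, the real part vanishes modulo $g$ exactly when the Ricci curvature is
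maximally constant. The imaginary part then measures the derivative of the scalar curvature.
The same formula shows that the operator splits the projection from holomorphic $2$-jets to
$1$-jets, and this is the theorem. Besides the Tanaka--Webster structure equations and the conformal
change of the Ricci tensor, we quote two results of Lee \cite{lee-fefferman}: the conformal
covariance of the Fefferman metric, and the formula for its Ricci tensor. Both are also quoted in
\cite{herzlich}, where the second serves to define ``maximally constant''.

Several ingredients come from earlier work. The operator is the one behind the conformal tractor
bundle of Bailey, Eastwood and Gover \cite{beg}. CR densities are treated as conformal densities on
the Fefferman space in \cite{gover-graham,cap-gover}. The use of formally closed sections of the
canonical bundle goes back to Farris \cite{farris}, and their link with pseudo-Einstein forms to Lee
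\cite{lee-einstein}. The closest results are those of Leitner \cite{leitner} and of \v{C}ap and Gover
\cite{cap-gover}. For a torsion-free contact form with Einstein Webster--Ricci tensor, Leitner finds
a parallel $1$-form on the Fefferman space, expresses the Ricci tensor with it, and shows that the
metric is locally conformally Einstein. Formulas \eqref{eq:im} and \eqref{eq:re} below extend the
first two facts to arbitrary holomorphic $2$-jets with non-zero value. \v{C}ap and Gover, starting
from the normal Cartan connection, show that the CR tractor connection induces the conformal one,
which links parallel CR tractors to the kernel of the operator above; see also \cite{taghavi}.
Our contribution is to run this link backwards, on jets at one point, where it gives the
existence, the linearity and the curvature characterization of the connection together.

\section{CR geometry and holomorphic jets}

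Let $(M,H,J)$ be an orientable, integrable, strictly pseudoconvex CR manifold of dimension
$2n+1\geq 3$. Tensors are complexified, repeated indices are summed, and for $1$-forms
$$ a\wedge b=a\otimes b-b\otimes a,\qquad a\odot b=a\otimes b+b\otimes a,\qquad a^2=a\otimes a .$$
Let $\Lambda^{1,0}$ be the annihilator of $H^{0,1}$. Its top exterior power is the canonical
bundle $K$, on which $\dbarb\zeta(\bar Z)=\iota_{\bar Z}d\zeta$ for $\bar Z\in H^{0,1}$. We fix a line
bundle $L$ with $L^{n+2}=K^*$, working locally if there is none globally. It inherits an
operator $\dbarb$.

Let $\theta$ be a positive contact form, $\xi$ its Reeb field, $(Z_\alpha)$ a unitary frame
of $H^{1,0}$, and $(\theta,\theta^\alpha,\theta^{\bar\alpha})$ the coframe dual to
$(\xi,Z_\alpha,Z_{\bar\alpha})$. The Tanaka--Webster connection $\nabla$ has skew-Hermitian connection
forms $\omega_\beta{}^\alpha$, symmetric torsion $A_{\alpha\beta}$, Ricci curvature
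$R_{\alpha\bar\beta}$ and scalar curvature $R=R_{\alpha\bar\alpha}$. They satisfy
\cite[\S2]{lee-einstein}, \cite[\S2]{gover-graham}
\begin{equation}\label{eq:structure}
\begin{split}
d\theta&=i\,\theta^\alpha\wedge\theta^{\bar\alpha},\qquad
d\theta^\alpha=\theta^\beta\wedge\omega_\beta{}^\alpha
 +A_{\bar\alpha\bar\beta}\,\theta\wedge\theta^{\bar\beta},\\
d\omega_\alpha{}^\alpha&=R_{\alpha\bar\beta}\,\theta^\alpha\wedge\theta^{\bar\beta}
 +\bigl(A_{\alpha\beta,\bar\beta}\,\theta^\alpha
 -A_{\bar\alpha\bar\beta,\beta}\,\theta^{\bar\alpha}\bigr)\wedge\theta ,
\end{split}
\end{equation}
where indices after a comma are covariant derivatives. As in \cite{gover-graham,herzlich}, set
\begin{gather*}
P_{\alpha\bar\beta}=\frac1{n+2}\Bigl(R_{\alpha\bar\beta}-\frac{R\,\delta_{\alpha\bar\beta}}{2(n+1)}\Bigr),
\qquad
T_\alpha=\frac1{n+2}\Bigl(\frac{R_{,\alpha}}{2(n+1)}-iA_{\alpha\beta,\bar\beta}\Bigr),\\
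S=-\frac1n\bigl(T_{\alpha,\bar\alpha}+T_{\bar\alpha,\alpha}
 +P_{\alpha\bar\beta}P_{\bar\alpha\beta}-A_{\alpha\beta}A_{\bar\alpha\bar\beta}\bigr).
\end{gather*}
The function $S$ is real, and $P_{\alpha\bar\alpha}=\frac{R}{2(n+1)}$. We use the real tensors
\begin{align*}
\gamma&=\theta^\alpha\odot\theta^{\bar\alpha}, &
\cA&=2\operatorname{Re}(A_{\alpha\beta}\,\theta^\alpha\otimes\theta^\beta), &
\cT&=2\operatorname{Re}(T_\alpha\theta^\alpha),\\
\cP&=P_{\alpha\bar\beta}\,\theta^\alpha\odot\theta^{\bar\beta}, &
\cA^J&=2\operatorname{Re}(iA_{\alpha\beta}\,\theta^\alpha\otimes\theta^\beta), &
\cT^J&=2\operatorname{Re}(iT_\alpha\theta^\alpha).
\end{align*}
The first line of \eqref{eq:structure} gives $\Lie_\xi\theta=0$ and $\Lie_\xi\gamma=2\cA$.

Let $\ell_{\mathrm{ref}}$ be a local section of $L$ with
$\ell_{\mathrm{ref}}^{-(n+2)}=\theta\wedge\theta^1\wedge\dots\wedge\theta^n$. Giving it length $1$
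defines a norm $|\cdot|_\theta$ on $L$, and $|\cdot|_{w^{-2}\theta}=w^{-1}|\cdot|_\theta$ for $w>0$.
So a nowhere vanishing section $\ell$ has length $1$ for exactly one contact form, its
\emph{normalized contact form} $\theta_\ell=|\ell|_\theta^{-2}\,\theta$.

The \emph{Weyl connection} of $\theta$ is the unitary connection $D$ on $L$ given by
$$ D\ell_{\mathrm{ref}}=\frac1{n+2}\Bigl(\omega_\alpha{}^\alpha+\frac{iR}{2(n+1)}\,\theta\Bigr)
\otimes\ell_{\mathrm{ref}} .$$
By \eqref{eq:structure}, it agrees with $\dbarb$ along $H^{0,1}$, and its curvature is $-iF$, where
\begin{equation}\label{eq:F}
F=iP_{\alpha\bar\beta}\,\theta^\alpha\wedge\theta^{\bar\beta}-\cT\wedge\theta .
\end{equation}

Given a point $x$, we write $O(2)$ for a term that vanishes with its first derivatives at $x$
(or along the fibre over $x$, on a bundle over $M$).

\begin{defi}
The \emph{Cartan bundle} $\TM\subset J^1L$ consists of the jets $j^1_x\ell$ with $\dbarb\ell(x)=0$.
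Its prolongation $\TT=J^1\TM\cap J^2L\subset J^1(J^1L)$ thus consists of the jets $j^2_x\ell$
with $\dbarb\ell=O(2)$. The subsets where $\ell(x)\neq0$ are denoted $\TM^+$ and $\TT^+$.
\end{defi}

\begin{lem}\label{lem:exact}
With $\Sigma=\Sym^2\Lambda^{1,0}\otimes L$, the projection of jets gives an exact sequence
of vector bundles
$$ 0\longrightarrow\Sigma\longrightarrow\TT\longrightarrow\TM\longrightarrow0 .$$
\end{lem}

\begin{proof}
A $2$-jet with zero $1$-jet is a symmetric form $\Phi(X,Y)=(D_XD_Y\ell)(x)$. It lies in $\TT$
exactly when $\Phi(\cdot,\bar Z)=0$ for all $\bar Z\in H^{0,1}$, that is, when $\Phi\in\Sigma$.

Now let $\dbarb\ell(x)=0$. Then $B(X,\bar Z)=(D_XD_{\bar Z}\ell)(x)$ is tensorial in $X$ and in
$\bar Z\in H^{0,1}$. It is symmetric on $H^{0,1}$, since $H^{0,1}$ is involutive and $F$ vanishes
on it. Hence $B$ is the restriction of a symmetric form $\Phi$, and $j^2_x\ell-\Phi$ is an
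element of $\TT$ above $j^1_x\ell$.
\end{proof}

\section{The Fefferman metric and the Einstein operator}

Let $\pi:C=(L\setminus0)/\RM_+^*\to M$ be the circle bundle of $L$. We omit $\pi^*$ in front of
forms and sections. A contact form $\theta$ identifies $C$ with the unit circle bundle, so it
gives a tautological unit section $e_\theta$ of $\pi^*L$, and $e_{w^{-2}\theta}=w\,e_\theta$. Define a real
$1$-form $\sigma$ on $C$ by $De_\theta=-i\sigma\otimes e_\theta$ (it is $i\varpi$ in \cite{herzlich}).
The \emph{Fefferman metric} of $\theta$ is
$$ g_\theta=\sigma\odot\theta+\tfrac12\,\gamma .$$
This is the metric of \cite{lee-fefferman}, pulled back from the circle bundle of $K$ to its
covering $C$. The two results that we quote from \cite[\S\S5--6]{lee-fefferman} are
\begin{gather}
g_{w^{-2}\theta}=w^{-2}g_\theta ,\label{eq:conf}\\
\frac1{2n}\Ric_{g_\theta}=\frac{R}{2n(n+1)}\,g_\theta+\sigma^2-S\,\theta^2
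 +\frac12\,(\cP+\cA^J)+\cT^J\odot\theta .\label{eq:ricci}
\end{gather}
(On the last coefficient, see Remark \ref{rem:coeff}.) Taking the trace, the scalar curvature of
$g_\theta$ is $\frac{2(2n+1)}{n+1}R$.

\begin{defi}[\cite{herzlich}]\label{def:max}
The Ricci curvature of $g_\theta$ is \emph{maximally constant} over $x$ if, at $x$,
$$ \cP=\frac{R}{2n(n+1)}\,\gamma,\qquad \cA=0,\qquad \cT=0,\qquad S=-\frac{R^2}{4n^2(n+1)^2}.$$
\end{defi}

Square brackets will denote the class of a symmetric $2$-tensor on $C$ modulo multiples
of $g_\theta$. For a metric $g$ in the conformal class, with Levi-Civita connection $\nabla^g$,
and a complex function $u$ on $C$, put
$$ E_g(u)=\bigl[\nabla^g du+\tfrac1{2n}\,u\Ric_g\bigr].$$
For a section $\ell$ of $L$, which may vanish, write $\ell=u\,e_\theta$ on $C$ and put
$$ E(\ell)=E_{g_\theta}(u)\otimes e_\theta .$$

\begin{lem}\label{lem:inv}
The linear operator $E$ does not depend on $\theta$.
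\end{lem}

\begin{proof}
For $u>0$, the conformal change of the Ricci tensor in dimension $2n+2$ \cite[1.159]{besse} reads
$2n\,E_g(u)=u\,[\Ric_{u^{-2}g}]$. Hence $E_{w^{-2}g}(u/w)=w^{-1}E_g(u)$ for positive $u$, and by
linearity for all $u$. By \eqref{eq:conf}, replacing $\theta$ with $w^{-2}\theta$ replaces
$(g_\theta,u,e_\theta)$ with $(w^{-2}g_\theta,u/w,w\,e_\theta)$, so $E(\ell)$ is unchanged.
\end{proof}

The restriction of $E(\ell)$ to the fibre $C_x$ is a linear function of $j^2_x\ell$, which we
write $E(j^2_x\ell)$. A symmetric form pulled back from $M$ is degenerate, so it is never a non-zero
multiple of $g_\theta$. We may therefore identify $\Phi\in\Sigma_x$ with the class $[\Phi]$ of its
pull-back along $C_x$. If $j^1_x\ell=0$, then $u=O(2)$ and only the second derivatives
of $u$ contribute to $E$. Thus
\begin{equation}\label{eq:symbol}
E(\Phi)=\Phi\qquad\text{for all }\Phi\in\Sigma .
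\end{equation}

\section{Second order geometry in the normalized contact form}

Fix $j^2_x\ell\in\TT^+$. By Lemma \ref{lem:inv} we may compute $E$ with $\theta=\theta_\ell$ and
$g=g_{\theta_\ell}$, and all tensors in this section refer to this choice. As $\ell$ has length $1$,
we have $D\ell=-i\eta\otimes\ell$ for a \emph{real} $1$-form $\eta$. The restriction of $\eta$ to
$H^{0,1}$ is $O(2)$, and by conjugation so is its restriction to $H^{1,0}$. Hence
\begin{equation}\label{eq:eta}
\eta=\lambda\,\theta+O(2),\qquad\text{with }\lambda=\eta(\xi)\text{ real}.
\end{equation}
We write $d\lambda=d_b\lambda+\lambda_0\,\theta$, where $\lambda_0=d\lambda(\xi)$.

\begin{prop}\label{prop:key}
At the point $x$,
\begin{equation}\label{eq:pe}
\cP=\lambda\,\gamma,\qquad R=2n(n+1)\,\lambda,\qquad \cT=-d_b\lambda ,
\end{equation}
and
\begin{equation}\label{eq:key}
E(j^2_x\ell)=\bigl[\,iA_{\alpha\beta}\,\theta^\alpha\otimes\theta^\beta
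 +2i\,T_\alpha\,\theta^\alpha\odot\theta-(S+\lambda^2+i\lambda_0)\,\theta^2\,\bigr]\otimes\ell .
\end{equation}
In particular, $E(j^2_x\ell)$ belongs to $\Sigma_x$.
\end{prop}

\begin{proof}
At $x$ we have $F=d\eta=\lambda\,d\theta+d_b\lambda\wedge\theta$. Comparing with \eqref{eq:F} and
taking a trace gives \eqref{eq:pe}.

Write $\ell=u\,e_\theta$ with $u=e^{it}$. Over a neighbourhood of $x$, the map $(\pi,u)$ identifies
$C$ with $M\times\mathbb S^1$, and we lift $\xi$ to this product. Differentiating $\ell=e^{it}e_\theta$
gives $\sigma=dt+\eta$. So, by \eqref{eq:eta},
\begin{equation}\label{eq:g}
g=dt\odot\theta+2\lambda\,\theta^2+\tfrac12\,\gamma+O(2),\qquad
\grad t=\xi-2\lambda\,\partial_t+O(2).
\end{equation}
The Hessian of $t$ is $\frac12\Lie_{\grad t}\,g$, and the $O(2)$ terms do not affect it
along $C_x$. There $\Lie_\xi g=2\lambda_0\theta^2+\cA$ and
$\Lie_{\lambda\partial_t}g=d\lambda\odot\theta=2\lambda_0\theta^2-\cT\odot\theta$, whence
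\begin{equation}\label{eq:im}
\nabla^g dt=\tfrac12\,\cA+\cT\odot\theta-\lambda_0\,\theta^2 .
\end{equation}
Along $C_x$ we also have
$$\sigma^2+\tfrac12\cP=(dt+\lambda\theta)^2+\tfrac12\lambda\gamma=dt^2+\lambda g-\lambda^2\theta^2,$$
so that \eqref{eq:ricci} becomes
\begin{equation}\label{eq:re}
\tfrac1{2n}\Ric_g-\,dt^2=2\lambda\,g+\tfrac12\,\cA^J+\cT^J\odot\theta-(S+\lambda^2)\,\theta^2 .
\end{equation}
Since $u^{-1}\nabla^gdu=i\,\nabla^gdt-dt^2$, adding $i$ times \eqref{eq:im} to \eqref{eq:re}
gives \eqref{eq:key}.
\end{proof}

The curvature conditions of \cite{herzlich} are conditions on jets, and we can now spell them out.
The form $\theta_\ell$ and its Reeb field at $x$ depend only on $j^1_x\ell$. The same holds for
$\lambda(x)$. Indeed, if $\ell=v\,e_{\theta'}$ for a fixed background contact form $\theta'$, then
$$ q(j^1\ell):=|dt|^2_{g}=|v|^2\,|d\arg v|^2_{g_{\theta'}} $$
is constant on the fibres of $C$, by circle invariance, and defines a smooth function $q$ on all
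$1$-jets of $L$ with non-zero value. By \eqref{eq:g},
\begin{equation}\label{eq:q}
q(j^1\ell)=-2\lambda+O(2).
\end{equation}
Proposition \ref{prop:key} now shows that $\cP$, $R$, $\cA$, $\cT$ and $S$ at $x$ depend only on
$j^2_x\ell$. So Definition \ref{def:max} makes sense for elements of $\TT^+$.

Moreover, $R$ is the function $-n(n+1)\,q$ on $\TM^+$. An element $j^2_x\ell$ of
$\TT^+\subset J^1\TM$ is the $1$-jet at $x$ of a section $s$ of $\TM$. As in \cite{herzlich}, it has
\emph{constant scalar curvature} if this function, evaluated on $s$, has zero differential at $x$.
(When $\ell$ is holomorphic near $x$, this just says that $dR=0$ at $x$.) Since $s=j^1\ell+O(2)$,
formula \eqref{eq:q} gives
\begin{equation}\label{eq:csc}
j^2_x\ell\text{ has constant scalar curvature}\iff d\lambda=0\text{ at }x .
\end{equation}

\begin{rem}\label{rem:coeff}
The last term of \eqref{eq:ricci} is printed in \cite[(4.7)]{herzlich} with an extra factor $\frac12$,
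which has no effect on Definition \ref{def:max}. Our value can be checked as follows. With
$c\,\cT^J\odot\theta$ in \eqref{eq:ricci}, the middle term of \eqref{eq:key} would be
$i\bigl((1+c)T_\alpha\theta^\alpha+(1-c)T_{\bar\alpha}\theta^{\bar\alpha}\bigr)\odot\theta$.
By \eqref{eq:symbol}, adding $(\theta^1\odot\theta)\otimes\ell$ to the jet would then change $T_1$
but not $(1-c)T_{\bar1}$. Hence $c=1$.
\end{rem}

\section{The Cartan connection}

\begin{theo}[Herzlich]\label{th:main}
There is a natural linear bundle map
$$ r:\TM\longrightarrow J^1\TM\cap J^2L $$
with the following properties.
\begin{enumerate}
\item It is a section of $J^1\TM\to\TM$. In particular it is injective, and
$J^1\TM=r(\TM)\oplus(T^*M\otimes\TM)$.
\item The set $r(\TM^+)$ consists exactly of the jets in $\TT^+$ whose Fefferman metric has
maximally constant Ricci curvature and constant scalar curvature.
\end{enumerate}
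\end{theo}

\begin{proof}
By Proposition \ref{prop:key}, $E$ maps $\TT^+_x$ into $\Sigma_x$. The set $\TT^+_x$ is the
complement of a hyperplane, so it spans $\TT_x$, and $E$ is linear. Hence $E$ defines a smooth
bundle map $\TT\to\Sigma$. By \eqref{eq:symbol} it is the identity on $\Sigma$, so it splits the
sequence of Lemma \ref{lem:exact}: its kernel projects isomorphically onto $\TM$. Let $r$ be the
inverse isomorphism, that is,
$$ r(j^1_x\ell)=j^2_x\ell-E(j^2_x\ell)\qquad\text{for }j^2_x\ell\in\TT .$$
It is linear, it involves no choice by Lemma \ref{lem:inv}, and it satisfies (1).

A jet in $\TT^+$ lies in $r(\TM^+)$ exactly when $E$ vanishes on it. As $S$ and $\lambda$ are real,
\eqref{eq:key} shows that this means
$$ \cA=0,\qquad \cT=0,\qquad S=-\lambda^2,\qquad \lambda_0=0\qquad\text{at }x .$$
By \eqref{eq:pe}, the first three equations are equivalent to maximally constant Ricci curvature,
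and they imply $d_b\lambda=0$ at $x$. Given these, the fourth is equivalent to constant scalar
curvature, by \eqref{eq:csc}. This proves (2).
\end{proof}

The Cartan connection is then $\mathfrak Ds=j^1s-r(s)$, for sections $s$ of $\TM$. Properties (1)
and (2) determine $r$ on the dense set $\TM^+$, so this is the connection of \cite{herzlich}.

\begin{rem}
The proof did not need the equations of $r(\TM)$ in an arbitrary contact form $\theta$, but they
are simply the components of $E$. Lift $Z_\alpha$ and $\xi$ now to $\ker\sigma$, and let $k$ be the
vertical field with $\sigma(k)=1$, so that $du(k)=iu$. For $g=g_\theta$, Koszul's formula with
\eqref{eq:structure} and $d\sigma=F$ gives
\begin{gather*}
\nabla^g_{Z_\beta}Z_\alpha=\nabla_{Z_\beta}Z_\alpha-\tfrac12A_{\alpha\beta}\,k,\qquad
\nabla^g_{Z_\alpha}\xi=iP_{\alpha\bar\beta}Z_\beta+A_{\alpha\beta}Z_{\bar\beta},\\
\nabla^g_\xi\xi=2T_{\bar\alpha}Z_\alpha+2T_\alpha Z_{\bar\alpha}.
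\end{gather*}
The metric vanishes on the span of the $Z_\alpha$ and $\xi$, so $E(\ell)$ can be evaluated on these
vectors. With $\psi=-iD_\xi\ell$, we find on $\TT$, using \eqref{eq:ricci},
\begin{align*}
E(\ell)(Z_\alpha,Z_\beta)&=\ell_{,\alpha\beta}+iA_{\alpha\beta}\,\ell,\\
E(\ell)(Z_\alpha,\xi)&=i\,\bigl(\psi_{,\alpha}-P_{\alpha\bar\beta}\,\ell_{,\beta}+T_\alpha\,\ell\bigr),\\
E(\ell)(\xi,\xi)&=i\,\bigl(D_\xi\psi+2i\,T_{\bar\alpha}\,\ell_{,\alpha}+iS\,\ell\bigr).
\end{align*}
Setting these to zero gives the three linear equations obtained in \cite[\S5]{herzlich}.
They agree with the corresponding components of the connection in \cite[\S3]{gover-graham}.
\end{rem}

\end{document}
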